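# Universality of the supersingular loci of the Shimura varieties for GU(r,s) and GSp(2g)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the irreducible components of the supersingular locus meet, for Siegel modular varieties and for the Shimura varieties for GU(r,s) at an inert prime $p\neq2$. We show that every projective scheme over $\mathbb F_{p^2}$ is the scheme-theoretic intersection of three components, once $g$, respectively $r$ and $s$, are large. Two components do not suffice.

For each fixed $r\ge2$ we show that every projective variety occurs as a connected component of a reduced intersection of components. Thus the description of these intersections by Deligne–Lusztig varieties, known for GU(1,s), already fails completely for GU(2,s).

## Introduction

This paper concerns the intersection behaviour of the irreducible components of a supersingular locus. In the classical examples the intersections are Deligne–Lusztig varieties. We prove that in general they are arbitrary projective schemes.

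We begin with earlier work. Li and Oort [LO] determine the dimension and the number of components of the supersingular locus of $\mathcal A_g$. For GU(1,s) at an inert prime, Vollaard [Vo] decomposes the corresponding moduli space of $p$-divisible groups into pieces indexed by a Bruhat–Tits building. Vollaard and Wedhorn [VW] complete this description: the components and all their nonempty intersections are smooth Deligne–Lusztig varieties. The introduction of [Vo] raises the problem of finding a similar decomposition when $1<r\le s$.

Howard and Pappas [HP] solve this problem for GU(2,2). Görtz, He and Nie [GHN] classify the fully Hodge–Newton decomposable cases, where such a description is available. In general, the components are parametrized by Xiao and Zhu [XZ], Zhou and Zhu [ZZ] and Nie [Ni]. For GU(2,s), Fox and Imai [FI] and Fox, Howard and Imai [FHI] fibre an open part of each component over a Deligne–Lusztig variety, and [FI] computes most intersections of two components. Chen and Viehmann [CV] define a general substitute for the Bruhat–Tits stratification. In many cases its strata are products of Deligne–Lusztig varieties and affine spaces; see [Sh].

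We fix $p\ne2$ and write $\mathbb F=\overline{\mathbb F}_p$. Let $\mathcal M$ be the special fibre over $\mathbb F$ of the Shimura variety for GSp(2g) (the *Siegel case*), or for GU(r,s) with $p$ inert (the *unitary case*). The level is hyperspecial at $p$ and is a small compact open subgroup $C^p$ away from $p$. Let $\mathcal M^{ss}$ be the supersingular locus. Let $\mathcal N=\mathcal N(g)$, respectively $\mathcal N(r,s)$, be the Rapoport–Zink space of quasi-isogenies of height zero. Irreducible components always carry their reduced structure.

Our main result is the following.

**Theorem 1.** *Let $T$ be a nonempty projective scheme over $\mathbb F_{p^2}$. For all sufficiently large $g$, respectively $r$ and $s$, there are irreducible components $Z_1,Z_2,Z_3$ of $\mathcal N^{red}$ whose scheme-theoretic intersection satisfies*
$$Z_1\cap Z_2\cap Z_3\cong T\otimes\mathbb F .$$
*In particular, every projective scheme over $\mathbb F$ is open and closed in such an intersection.*

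The number three is optimal (Prop. 3.7). The next result shows that the signatures $(1,s)$ of [Vo] are exactly the boundary.

**Theorem 2.** *Let $T$ be an integral projective scheme over $\mathbb F$. There is an $s_0$ such that, for all $r\ge2$ and $s\ge s_0$, the scheme $T$ is isomorphic to a connected component of the reduced intersection of finitely many irreducible components of $\mathcal N(r,s)^{red}$.*

Uniformization transfers both results to the Shimura variety.

**Theorem 3.** *Theorems 1 and 2 hold with $\mathcal M^{ss}$ in place of $\mathcal N^{red}$, if $C^p$ is small enough in terms of $T$ and the Shimura datum.*

**Corollary 4.**

*a) Let $T$ be an integral projective scheme over $\mathbb F$. Suppose that $g$ is large, respectively that $r\ge2$ and $s$ is large. Consider any locally finite decomposition of $\mathcal N^{red}$ into irreducible locally closed strata such that each irreducible component is a union of strata. Then some stratum is isomorphic to a dense open subset of $T$.*

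*b) Let $R$ be the completed local ring of an $\mathbb F$-scheme of finite type at a closed point. If $g$, respectively $r$ and $s$, are large, then $\operatorname{Spec}R$ is the intersection of three smooth formal branches of $\mathcal M^{ss}$ at some point.*

Thus the problem raised in [Vo] has a negative answer for every $r\geq 2$ and large $s$, if the strata are to be compatible with the components and built from Deligne–Lusztig varieties. Part b) is an instance of Murphy's law in the sense of Vakil [Va].

The proofs rest on a decomposition that exists in every signature. Each maximal isotropic flag in the isocrystal cuts $\mathcal N^{red}$ into smooth pieces, all of top dimension (Thm. 2.1). Up to perfection these are intersections with semi-infinite orbits, as used in [GHKR], [XZ] and [HV]. We obtain their scheme structure from filtered $p$-divisible groups, which were studied by Mantovan [Ma].

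The new point is that components attached to different flags force prescribed quasi-endomorphisms to be integral on their intersection. To produce arbitrary schemes from such conditions, we combine families of Moret-Bailly type [MB] with Reineke's construction of quiver Grassmannians [Re]. For $r=2$ we use instead a variety of the kind introduced by Helm, Tian and Xiao [HTX].

Sections 1 and 2 construct the decomposition. Theorem 1 is proved in Section 3 and Theorem 2 in Section 4. Section 5 contains the proofs of Theorem 3 and Corollary 4.

We do not describe individual components or their pairwise intersections. In Theorem 2 we control only the reduced structure, and we do not bound the number of components.

## 1. Isotropic subspaces of the supersingular isocrystal

**1.1.** Put $O=\mathbb Z_p$ in the Siegel case and $O=\mathbb Z_{p^2}$ in the unitary case. Let $*$ be the trivial, respectively nontrivial, automorphism of $O$. An *$O$-group* is a $p$-divisible group with an action of $O$. We twist the action on the dual $X^\vee$ by $*$.

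In the unitary case the signature of $X$ is the pair of ranks of the eigenspaces $\operatorname{Lie}_0X$ and $\operatorname{Lie}_1X$. A supersingular $O$-group has the same signature as its dual. We use covariant Dieudonné theory, and $k$ always denotes an algebraically closed extension of $\mathbb F$.

**1.2.** Let $(\mathbb X,\lambda)$ be a principally polarized supersingular $O$-group over $\mathbb F$. For an $\mathbb F$-scheme $S$, a point of $\mathcal N(S)$ is a principally polarized $O$-group $(X,\lambda_X)$ with an $O$-linear quasi-isogeny $\rho:X\to\mathbb X_S$ such that $\rho^\vee\lambda\rho=\lambda_X$.

In the unitary case we require $X$ to have signature $(r,s)$, but we allow $\mathbb X$ to have another signature. If $\mathcal N$ is nonempty, it depends up to isomorphism only on $g$, respectively $(r,s)$. In the unitary case it is the space $\mathcal N_0$ of [Vo, §1].

The scheme $\mathcal N^{red}$ is separated and locally of finite type, and its irreducible components are projective ([RZ], Prop. 2.32). The group $J$ of $O$-linear self-quasi-isogenies of $(\mathbb X,\lambda)$ acts on it.

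We call $\varphi\in\operatorname{End}(\mathbb X)\otimes\mathbb Q$ *integral* on $S\to\mathcal N$ if $\rho^{-1}\varphi\rho$ is an endomorphism of $X$. This is a closed condition ([RZ], Prop. 2.9). If $\varphi$ is integral, so is its adjoint $\varphi^*$.

**1.3.** We use the uniformization theorem ([RZ], Thms. 6.23 and 6.30) in the following form. A supersingular point of $\mathcal M$ defines an étale morphism
$$\Theta:\mathcal N^{red}\to\mathcal M^{ss},$$
compatible with the Serre–Tate isomorphisms between the completed local rings of $\mathcal N$ and $\mathcal M$. Two points with the same image differ by an element of a discrete subgroup $\Gamma$ of the similitude group of the isocrystal. As $C^p$ shrinks, the groups $\Gamma$ decrease and have trivial intersection.

In particular, for $x\in\mathcal N(\mathbb F)$ the closed subset $\operatorname{Spec}\hat{\mathcal O}_{\mathcal N^{red},x}$ of $\operatorname{Spec}\hat{\mathcal O}_{\mathcal N,x}$ is the locus where the universal deformation is supersingular.

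**1.4.** Let $\mathbb M$ be the Dieudonné module of $\mathbb X$ and put $N=\mathbb M\otimes\mathbb Q$. An *isotropic subspace* is an $O$-stable, totally isotropic sub-isocrystal $U\subset N$. We call a principally polarized supersingular $O$-group *minimal* if $g\le1$, respectively $r,s\le1$.

The isocrystal $N$ corresponds to a hermitian space over the quaternion division algebra over $\mathbb Q_p$, respectively over $\mathbb Q_{p^2}$. An anisotropic such space has dimension at most 1, respectively 2, and the anisotropic plane belongs to signature $(1,1)$ ([Vo], §1). Hence every flag of isotropic subspaces refines to a maximal flag
$$0=U_0\subset U_1\subset\dots\subset U_m ,$$
where each $U_i/U_{i-1}$ has height 2 and every self-dual $O$-stable Dieudonné lattice in $U_m^\perp/U_m$ is minimal.

The Dieudonné lattices in a supersingular isocrystal of height 2 form a single chain $(F^iL)_{i\in\mathbb Z}$. Moreover $\mathcal N(1,1)^{red}$ has dimension zero ([Vo], §2). This gives the following.

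**(C)** *Let $S$ be a reduced connected scheme of finite type over $\mathbb F$. Let $Y/S$ be either an $O$-group of height 2 or a minimal polarized $O$-group, with a quasi-isogeny to a constant supersingular one that respects these structures. Then $Y$ and the quasi-isogeny are constant.*

**1.5.** Let $U$ be an isotropic subspace and let $\mathbb X_U\subset\mathbb X$ be the $p$-divisible subgroup with Dieudonné module $\mathbb M\cap U$. For $x\in\mathcal N(k)$ with Dieudonné lattice $M\subset N_k$, put
$$v_U(x)=[M\cap U_k:\mathbb M_k\cap U_k].$$
Here $[L':L]$ is the generalized index, equal to the length of $L'/L$ when $L\subset L'$.

**Lemma 1.6.** *Let $S\to\mathcal N^{red}$ be a morphism from a locally noetherian scheme.*

*a) The function $v_U$ is upper semicontinuous and locally bounded on $S$.*

*b) If $S$ is reduced and $v_U$ is constant, there is a $p$-divisible subgroup $X_U\subset X$ on which $\rho$ induces a quasi-isogeny to $\mathbb X_{U,S}$.*

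*c) Let $S$ be the spectrum of a complete local ring. If the subgroup $X_U$ of the closed fibre lifts to a $p$-divisible subgroup $X'\subset X$, then $v_U$ is constant.*

*Proof.* Locally on $S$ choose $a$ such that $f=p^a\rho^{-1}:\mathbb X_{U,S}\to X$ is a homomorphism. A projection of isocrystals $N\to U$ gives a homomorphism $h:X\to\mathbb X_{U,S}$ with $hf=p^b$ for some $b$. So $\ker f$ is closed in $\mathbb X_U[p^b]_S$, hence finite over $S$. Its fibre at $x$ has order $p^{v_U(x)+a\dim U}$. This proves a).

In case b) the kernel is locally free. Then $X_U=\mathbb X_{U,S}/\ker f$ is a $p$-divisible subgroup of $X$. It is independent of $a$, so these subgroups glue.

In case c) the composite $\mathbb X_{U,S}\to X/X'$ vanishes on the closed fibre. By rigidity it vanishes, so $f$ factors through $X'$. Again by rigidity, $fh=p^b$ on $X'$. Thus $f:\mathbb X_{U,S}\to X'$ is an isogeny, and its height is constant. ∎

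For an integral closed subscheme $Z\subset\mathcal N^{red}$, let $v_U(Z)$ be the minimum of $v_U$ on $Z$. It is attained on a dense open subset.

We say that isotropic subspaces $U,U'$ are *dual* if the polarization pairs them perfectly. We then denote by $\varepsilon_{U,U'}$ the projector onto $U$ with kernel $U'^\perp$.

**Lemma 1.7.** *Let $U,U'$ be dual and put $\varepsilon=\varepsilon_{U,U'}$.*

*a) There is an integer $c=c(U,U')$ with $v_U+v_{U'}\le c$. Equality holds at a geometric point if and only if $\varepsilon$ is integral there.*

*b) Let $Z,Z'\subset\mathcal N^{red}$ be integral closed subschemes with $v_U(Z)+v_{U'}(Z')=c$. Then $v_U=v_U(Z)$ on $Z\cap Z'$, and $\varepsilon$ is integral on the scheme $Z\cap Z'$.*

*Proof.* a) Since $M$ is self-dual, $M\cap U_k$ embeds into the dual of $M\cap U'_k$. The cokernel has length $c-v_U-v_{U'}$, where $c$ is the corresponding length for $\mathbb M$.

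If this length is zero, then $M=(M\cap U_k)\oplus(M\cap U_k'^\perp)$, so $\varepsilon$ is integral. Conversely, if $\varepsilon$ is integral, then $\varepsilon M\oplus\varepsilon^*M$ is an orthogonal summand of $M$. Hence $\varepsilon M=M\cap U_k$ and $\varepsilon^*M=M\cap U_k'$ are perfectly paired.

b) By a), both $v_U$ and $v_{U'}$ take their minimal values on $Z\cap Z'$. So this scheme lies in the open subschemes of $Z$ and $Z'$ on which Lemma 1.6 b) provides $X_U$ and $X_{U'}$. Over $Z\cap Z'$, the homomorphism
$$X_U\to X\cong X^\vee\to X_{U'}^\vee$$
is an isomorphism on geometric fibres, hence an isomorphism. Therefore $\varepsilon$ is the endomorphism $X\to X_{U'}^\vee\cong X_U\to X$. ∎

## 2. The decomposition of $\mathcal N^{red}$ attached to a flag

Put $d=\lfloor g^2/4\rfloor$ in the Siegel case and $d=\lfloor rs/2\rfloor$ in the unitary case. It is known that $\dim\mathcal N^{red}=d$ ([LO], [Ha]), and the argument below recovers this.

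Fix a maximal flag $U_1\subset\dots\subset U_m$ of isotropic subspaces. For $\kappa\in\mathbb Z^m$, let $\mathcal N^\kappa$ be the reduced locally closed subscheme where $v_{U_i}=\kappa_i$ for all $i$.

**Theorem 2.1.** *Each nonempty $\mathcal N^\kappa$ is smooth of pure dimension $d$. The closure of each connected component of $\mathcal N^\kappa$ is an irreducible component of $\mathcal N^{red}$, and every irreducible component arises exactly once in this way.*

*Proof.* Let $x\in\mathcal N^\kappa(\mathbb F)$. The subgroups $X_{U_i}$ and their orthogonal complements filter $X=X_x$. Number the graded pieces increasingly as $G_{-m},\dots,G_m$. Then $G_0$ is minimal, the other $G_i$ have height 2, and $G_{-i}=G_i^\vee$.

Let $\mathcal D$ be the following subfunctor of the completion of $\mathcal N$ at $x$. It consists of the deformations to which the filtration lifts so that every graded piece is a trivial deformation.

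*Claim: $\mathcal D$ is formally smooth, and its tangent space has dimension $d$.*

Let $R'\to R$ be a square-zero extension of local artinian $\mathbb F$-algebras and take an element of $\mathcal D(R)$. Let $D$ be the value of its Dieudonné crystal on $R'$. It carries an $O$-action, a perfect alternating form, and a self-dual flag. Each graded piece is the base change to $R'$ of the corresponding module for $G_i$, so it has a constant Hodge filtration.

By Grothendieck–Messing theory [Me], the lifts to $\mathcal D(R')$ correspond to certain $O$-stable Lagrangian lifts of the Hodge filtration. These are the lifts that meet each step of the flag in a direct summand and induce the constant filtration on each graded piece.

Over $\mathbb F$, the stabilizers of the flag and of the Hodge filtration are parabolic subgroups of $\mathrm{Sp}_{2g}$, respectively $\mathrm{GL}_{r+s}$. They contain a common maximal torus. So the flag has a splitting compatible with $O$, with the form and with the Hodge filtration. The splittings compatible with $O$ and the form are a torsor under a smooth group, so we can lift this splitting to a grading of $D$.

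Let $\mathrm{Fil}^c\subset D$ be the sum of the constant filtrations, and choose a graded $O$-stable Lagrangian complement. The $O$-stable Lagrangians with the same special fibre as $\mathrm{Fil}^c$ are the graphs of the elements of $\mathfrak m_{R'}\mathfrak t$. Here
$$\mathfrak t=\operatorname{Sym}^2(Q),\quad\text{respectively}\quad\mathfrak t=Q_0\otimes Q_1,$$
where $Q=D/\mathrm{Fil}^c$ and $Q_0,Q_1$ are its eigenspaces for $O$.

The module $\mathfrak t$ is graded. A graph satisfies the conditions above exactly when the corresponding map strictly lowers degrees, that is, when it lies in the negative part $\mathfrak t^-$. As $\mathfrak t^-$ is a direct summand, lifts always exist. The tangent space of $\mathcal D$ has dimension $\operatorname{rk}\mathfrak t^-$.

Since $G_i$ and $G_{-i}$ have the same dimension and signature, the positive and negative parts of $\mathfrak t$ have equal rank. In the Siegel case the part of degree zero has rank $\lceil g/2\rceil$. In the unitary case it has rank $r's'\in\{0,1\}$, where $(r',s')$ is the signature of $G_0$. So $\operatorname{rk}\mathfrak t^-$ equals
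$$\tfrac12\Big(\tfrac{g(g+1)}2-\lceil g/2\rceil\Big),\quad\text{respectively}\quad\tfrac12(rs-r's').$$
Both numbers equal $d$, which proves the claim.

By successive lifting we obtain a surjection $\hat{\mathcal O}_{\mathcal N,x}\to A=\mathbb F[[t_1,\dots,t_d]]$ such that the filtration lifts to $\operatorname{Spec}A$ with constant graded pieces. All fibres over $\operatorname{Spec}A$ are therefore supersingular. Since $A$ is reduced, 1.3 shows that it is a quotient of $\hat{\mathcal O}_{\mathcal N^{red},x}$. By Lemma 1.6 c) it is even a quotient of $\hat{\mathcal O}_{\mathcal N^\kappa,x}$. Hence $\dim_x\mathcal N^\kappa\ge d$.

On the other hand, the filtration exists over $\mathcal N^\kappa$ by Lemma 1.6 b), and its graded pieces are locally constant by (C). So the tangent space of $\mathcal N^\kappa$ at $x$ lies in that of $\mathcal D$. Thus $\mathcal N^\kappa$ is smooth of dimension $d$ at $x$.

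Finally, each irreducible component of $\mathcal N^{red}$ has a dense open subset contained in a unique $\mathcal N^\kappa$. So $\dim\mathcal N^{red}=d$, and the remaining assertions follow. ∎

**Corollary 2.2.** *Let $S\subset\mathcal N^{red}$ be an integral closed subscheme and let $U_1\subset\dots\subset U_t$ be isotropic subspaces. There is an irreducible component $Z\supset S$ with $v_{U_i}(Z)=v_{U_i}(S)$ for all $i$.*

*Proof.* Choose a closed point $x\in S$ at which all $v_{U_i}$ are minimal, and such that every irreducible component through $x$ contains $S$. Refine the flag to a maximal one. Let $Z$ be the closure of the connected component through $x$ of the corresponding $\mathcal N^\kappa$. ∎

## 3. The intersection behaviour of three components

**3.1.** Let $T\subset\mathbb P^n$ be a nonempty closed subscheme over $\mathbb F_{p^2}$, with homogeneous coordinate ring $R=\mathbb F_{p^2}[z_0,\dots,z_n]/I$. Choose $e\ge2$ such that $I_e$ defines $T$. Put $E_1=R_e^*$ and $E_2=R_{e-1}^*$. Let $\psi_a:E_1\to E_2$ be the transpose of multiplication by $z_a$. We write $\mathbb P(E)$ for the scheme of lines in $E$.

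The next lemma is a scheme-theoretic form of the construction in [Re].

**Lemma 3.2.** *The closed subscheme of $\mathbb P(E_1)\times\mathbb P(E_2)$ given by the conditions $\psi_a(\ell_1)\subset\ell_2$ for all $a$ is isomorphic to $T$.*

*Proof.* A point of $T$ with values in any scheme gives such a pair of lines by evaluation.

Conversely, let $\lambda_1,\lambda_2$ be local generators of $\ell_1,\ell_2$. The conditions say that $\lambda_1(z_af)=\xi_a\lambda_2(f)$ for all $f\in R_{e-1}$, with unique functions $\xi_a$. These generate the unit ideal, because $\lambda_1$ is surjective. After localizing, renumbering and rescaling, we may assume $\xi_0=1$. For $h$ of degree $e-2$ we obtain
$$\lambda_2(z_ah)=\lambda_1(z_0z_ah)=\xi_a\lambda_2(z_0h).$$
Hence $\lambda_2$ and $\lambda_1$ are both evaluation at $\xi$, multiplied by the unit $\lambda_2(z_0^{e-1})$. Since $\lambda_1$ kills $I_e$, the point $\xi$ lies in $T$. The two constructions are mutually inverse. ∎

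From now on we write $T$ for $T\otimes\mathbb F$, and similarly for $\mathbb P(E_i)$.

**3.3.** Let $\mathbb Y$ be a supersingular $O$-group of height 2, with an action of $\mathbb Z_{p^2}$ extending that of $O$. We choose the action so that it induces the given embedding $\mathbb F_{p^2}\subset\mathbb F$ on $\operatorname{Lie}\mathbb Y$. Let $\Pi:\mathbb Y\to\mathbb Y/\alpha_p$ be the quotient map. Lift $E_i$ to a free $\mathbb Z_{p^2}$-module $\Lambda_i$ with a basis, and lift the maps $\psi_a$.

Consider a quiver with vertices $0,1,2,\infty$, to which we attach the groups
$$\mathbb Y_0=\mathbb Y,\qquad\mathbb Y_i=\Lambda_i\otimes_{\mathbb Z_{p^2}}\mathbb Y\quad(i=1,2),\qquad\mathbb Y_\infty=\mathbb Y/\alpha_p .$$
It has one arrow $\alpha$ for each of the following homomorphisms $\varphi_\alpha$:

- the coordinate inclusions $\mathbb Y_0\to\mathbb Y_i$, for $i=1,2$;
- the coordinate projections followed by $\Pi$, from $\mathbb Y_i$ to $\mathbb Y_\infty$, for $i=1,2$;
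- the maps $\psi_a\otimes1:\mathbb Y_1\to\mathbb Y_2$.

We also allow any number of isolated vertices, each carrying a supersingular $O$-group of height 2.

A *model* over an $\mathbb F$-scheme $S$ is a family of $O$-linear quasi-isogenies $\mathbb Y_{i,S}\to Y_i$, one for each vertex. We require that they have height 1 for $i=1,2$ and are isomorphisms for all other $i$. We also require that every $\varphi_\alpha$ induces a homomorphism between the corresponding groups $Y_i$.

Finite locally free subgroups of order $p$ of $(\Lambda_i\otimes\alpha_p)_S$ correspond to line subbundles $\ell$ of the Lie algebra $E_i\otimes\mathcal O_S$ ([LO], 2.4). We denote them by $H(\ell)$. They are $O$-stable, since $O$ acts on the Lie algebra by scalars.

**Lemma 3.4.** *The functor of models is represented by $T$. The universal model has $Y_i=\mathbb Y_i/H(\ell_i)$ for $i=1,2$.*

*Proof.* Let $i\in\{1,2\}$. The conditions at the arrows from $0$ say that $\mathbb Y_{i,S}\to Y_i$ is a homomorphism, hence an isogeny of degree $p$. The conditions at the arrows to $\infty$ say that its kernel lies in $\Lambda_i\otimes\alpha_p$. So the kernel is $H(\ell_i)$ for a unique $\ell_i$. The remaining conditions say that $\psi_a(\ell_1)\subset\ell_2$. Now apply Lemma 3.2. ∎

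**3.5.** For each arrow $\alpha:i\to j$ take a copy $B_\alpha$ of $\mathbb Y_i$. Put
$$\mathbb A=\bigoplus_\alpha B_\alpha,\qquad\mathbb B=\bigoplus_i\mathbb Y_i,\qquad\mathbb W=\mathbb A\oplus\mathbb B .$$
Define $\Phi:\mathbb A\to\mathbb B$ on $B_\alpha$ as the sum of the identity $B_\alpha\to\mathbb Y_i$ and of $\varphi_\alpha:B_\alpha\to\mathbb Y_j$. Note that $i\ne j$.

We call the displayed summands of $\mathbb W$ *blocks*. Number them $B_1,\dots,B_t$ so that $\mathbb A=B_1\oplus\dots\oplus B_{t_0}$.

Choose a minimal polarized $O$-group $\mathbb X_0$ and take as framing object
$$\mathbb X=\mathbb W\oplus\mathbb W^\vee\oplus\mathbb X_0 ,$$
with the hyperbolic polarization on $\mathbb W\oplus\mathbb W^\vee$. Extend $\Phi$ by zero to an endomorphism of $\mathbb X$.

Let $P$ be the product of projective spaces with one factor $\mathbb P(E_i)$ for each block that is a copy of $\mathbb Y_i$, $i=1,2$. Over $P$, divide each such block by the corresponding $H(\ell)$, and let $Y$ be the resulting quotient of $\mathbb W_P$. In the unitary case, let $(r,s)$ be the signature of $Y\oplus Y^\vee\oplus\mathbb X_0$. It is constant because $P$ is connected.

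This group defines a morphism $P\to\mathcal N$. The quasi-isogeny determines all the $H(\ell)$, so the morphism is a proper monomorphism and hence a closed immersion. The universal model, used for all copies of each $\mathbb Y_i$, embeds $T$ into $P$.

An isolated vertex increases $g$ by 2, respectively $(r,s)$ by $(2,0)$ or $(0,2)$ as we wish. The choice of $\mathbb X_0$ adjusts the parities. Thus all sufficiently large $g$, respectively $r$ and $s$, occur.

*Proof of Theorem 1.* Let $U_j$ and $U'_j$ be the isocrystals of $B_1\oplus\dots\oplus B_j$ and of $B_1^\vee\oplus\dots\oplus B_j^\vee$. They are dual isotropic subspaces, and $\varepsilon_j=\varepsilon_{U_j,U_j'}$ is integral on $P$.

By Corollary 2.2 there are irreducible components $Z^+,Z^-\supset P$ with
$$v_{U_j}(Z^+)=v_{U_j}(P),\qquad v_{U'_j}(Z^-)=v_{U'_j}(P)\qquad(1\le j\le t).$$
By Lemma 1.7 a), the sum of these two numbers is $c(U_j,U'_j)$.

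Put $u=1+\Phi-\Phi^*$. Any product of two elements of $\{\Phi,\Phi^*\}$ is zero. So $u^*u=1$, and $u$ is an automorphism of $(\mathbb X,\lambda)$. It is the identity on $U'_{t_0}$, and
$$u\,\varepsilon_{t_0}u^{-1}=\varepsilon_{t_0}+\Phi .$$
We claim that the scheme $S=Z^+\cap Z^-\cap uZ^+$ equals $T$.

On $T$ the map $\Phi$ is integral, hence so are $u$ and $u^{-1}$. Thus $u$ fixes the morphism $T\to\mathcal N$. This gives $T\subset P\cap uP\subset S$.

For the converse, Lemma 1.7 b) shows that all $\varepsilon_j$ and $\varepsilon_j^*$ are integral on $S$. So the universal group splits as
$$X_S=\bigoplus_j X_j\oplus\bigoplus_jX_j^\vee\oplus X_0 ,$$
with quasi-isogenies $B_{j,S}\to X_j$ and $\mathbb X_{0,S}\to X_0$.

The same lemma shows that $S$ lies in the open subscheme $Z^\circ\subset Z^+$ where all $v_{U_j}$ are minimal, and so does $P$. Hence $B_{j,S}\to X_j$ has the same height as on $P$. Moreover, the groups $X_j\cong X_{U_j}/X_{U_{j-1}}$ and $X_0\cong X_{U_t}^\perp/X_{U_t}$ are pulled back from the integral scheme $Z^\circ$. By (C) we have $X_0=\mathbb X_{0,S}$, and $X_j=B_{j,S}$ for every block that is not a copy of $\mathbb Y_1$ or $\mathbb Y_2$.

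Now apply Lemma 1.7 b) to $uZ^+$ and $Z^-$, with the dual subspaces $uU_{t_0}$ and $U'_{t_0}$. Its hypothesis holds because $u$ preserves $\mathbb M$ and $U'_{t_0}$. We find that $\varepsilon_{t_0}+\Phi$ is integral on $S$. Hence every matrix entry of $\Phi$ is a homomorphism between the corresponding groups $X_j$.

The identity entries have height zero, so they are isomorphisms. They identify the summand belonging to $B_\alpha$ with the summand belonging to the source of $\alpha$. The entries $\varphi_\alpha$ then show that the summands belonging to the vertices form a model. By Lemma 3.4, the morphism $S\to\mathcal N$ factors through $T$. This proves the claim.

For the last assertion, descend a projective $\mathbb F$-scheme to a finite extension of $\mathbb F_{p^2}$ and view it as a scheme over $\mathbb F_{p^2}$. Its base change to $\mathbb F$ is a disjoint union of conjugates of the given scheme. ∎

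**Remark 3.6.** The three components can be chosen smooth along $T\cap\{z_0\ne0\}$, which we assume to be nonempty.

Indeed, let $P^\circ\subset P$ be the open subset where no line lies in the hyperplane annihilating $z_0^e$, respectively $z_0^{e-1}$. Choose full flags of direct summands in $\Lambda_1$ and $\Lambda_2$ containing lifts of these hyperplanes. These flags and their annihilators refine $(U_j)$ and $(U'_j)$ to maximal flags whose functions $v_U$ are constant on $P^\circ$. So Theorem 2.1 provides $Z^\pm$ that are smooth along $P^\circ$. Then $uZ^+$ is smooth along $uP^\circ\supset T\cap P^\circ$.

**Proposition 3.7.** *If two irreducible components of $\mathcal N^{red}$ meet in positive dimension, their reduced intersection has a nontrivial automorphism. In particular, a curve without nontrivial automorphisms is not an intersection of two components.*

*Proof.* The stabilizer of a component in the similitude group is a parahoric subgroup ([ZZ], Thm. B). Any two facets of the building lie in a common apartment. So both stabilizers contain the parahoric subgroup of one minimal Levi subgroup. This Levi subgroup belongs to a decomposition
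$$N=\bigoplus_i(C_i\oplus C_i')\oplus N',$$
where $C_i,C_i'$ are dual isotropic subspaces of height 2 and $N'$ is anisotropic.

Let $\zeta\in\mathbb Z_{p^2}^\times\subset\operatorname{End}(C_i)$ have order $p^2-1$. Let $t_i$ act by $\zeta$ on $C_i$, contragrediently on $C_i'$, and trivially elsewhere. Then $t_i$ lies in both stabilizers. Its sets of eigenvalues $\{\zeta,\zeta^p\}$, $\{\zeta^{-1},\zeta^{-p}\}$ and $\{1\}$ are disjoint modulo $p$, since $p\neq2$.

Therefore a lattice fixed by all $t_i$ splits along the decomposition. By 1.4 such a point of $\mathcal N(k)$ is defined over $\mathbb F$. So some $t_i$ acts nontrivially on any intersection of positive dimension. ∎

## 4. The intersection behaviour for GU(r,s) with $r$ fixed

The construction of Section 3 makes $r$ grow with $T$. For $r=2$ we impose hermitian equations instead.

For $x\in k^m$, let $x^{(p)}$ be obtained by raising the coordinates to the $p$-th power. For a hermitian matrix $A$ over $\mathbb F_{p^2}$, put $h_A(x)={}^tx^{(p)}Ax$.

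**Lemma 4.1.** *Let $T$ be an integral projective scheme over $\mathbb F$. There are a subspace $E_0\subset\mathbb F^m$ with $E_0\cap E_0^{(p^2)}=0$, a closed immersion $T\subset\mathbb P(E_0)$, and a finite set $\mathcal H$ of hermitian matrices, such that $T$ is a connected component of the reduced zero locus of the $h_A$, $A\in\mathcal H$, in $\mathbb P^{m-1}$.*

*Proof.* We first cut out $T$ by equations $b(y,y^{(p)})=0$ with $b$ bilinear over $\mathbb F$. Let $T\subset\mathbb P^n$ be defined by $I_e$, where $e\ge(n+1)p$. Use the Veronese embedding into the projective space of functionals $y$ on forms of degree $e$. The points of $T$ satisfy
$$y(z_a^p\mu)\,y(z_b\nu)^p=y(z_b^p\mu)\,y(z_a\nu)^p,\qquad y(f)^{p+1}=0 .$$
Here $\mu,\nu$ are monomials of degrees $e-p$ and $e-1$, and $f$ runs through a basis of $I_e$.

Conversely, let $y\neq0$ be a solution. Every monomial of degree $e$ is divisible by some $z_a^p$, so $y(z_a^p\mu)\ne0$ for some $a$ and $\mu$. Define $\xi_b$ by $\xi_b^p=y(z_b^p\mu)/y(z_a^p\mu)$. Then $y(z_b\nu)=\xi_b\,y(z_a\nu)$ for all $b$ and $\nu$. So $y$ is a multiple of evaluation at $\xi$, and the second set of equations gives $\xi\in T$.

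Let $c$ be the number of coordinates of $y$. Choose $l\ge5$ such that these equations are defined over $\mathbb F_{p^l}$. Identify $\mathbb F_{p^l}^c$ with $\mathbb F_p^m$, where $m=lc$. Then
$$\mathbb F^m=\bigoplus_{i\in\mathbb Z/l}E_i,\qquad E_i=\mathbb F^c,\qquad(x^{(p)})_{i+1}=(x_i)^{(p)} .$$
Place $T$ in $\mathbb P(E_0)$, and let $\tilde T$ be the disjoint union of its $l$ Frobenius translates.

Let $\mathcal B$ be the space of bilinear forms $b$ on $\mathbb F^m$ with $b(x,x^{(p)})=b(x^{(p)},x)=0$ on $\tilde T$. It is stable under Frobenius and transposition. So it has a basis of symmetric and skew-symmetric matrices over $\mathbb F_p$. Multiply the skew-symmetric ones by some $\vartheta\neq0$ with $\vartheta^p=-\vartheta$. This gives a basis $\mathcal H$ of hermitian matrices.

Let $x\neq 0$ be a common zero of the $h_A$. The space $\mathcal B$ contains all forms supported on $E_i\times E_j$ with $j-i\ne\pm1$. Hence if $x_i$ and $x_j$ are both nonzero, then $j+1-i=\pm1$ and $i+1-j=\pm1$. As $l\ge5$, this forces $i=j$.

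After applying a power of Frobenius we may therefore assume $x\in E_0$. The space $\mathcal B$ also contains the forms of the first step, placed on $E_0\times E_1$. So $x\in T$, and the zero locus is $\tilde T$. ∎

**4.2.** Let $\mathbb Y$ be the supersingular $O$-group of signature $(0,1)$. Its Dieudonné module has a basis $e,f$ of degrees $0,1$, with $Ff=Vf=e$ and $Fe=Ve=pf$. We write the Dieudonné module of $\mathbb Y^m$ over $k$ as
$$\mathbb L=\mathbb L_0\oplus\mathbb L_1=W(k)^me\oplus W(k)^mf .$$

Let $\mathcal Y$ be the reduced projective scheme of $O$-stable finite locally free subgroups $H\subset\mathbb Y^m[p]$ of order $p^3$ such that $Y=\mathbb Y^m/H$ has signature $(1,m-1)$; compare [HTX].

Its $k$-points are graded Dieudonné lattices $\mathbb L\subset L\subset p^{-1}\mathbb L$. Since $V\mathbb L_1=\mathbb L_0$, the signature condition reads $[L_0:\mathbb L_0]-[L_1:\mathbb L_1]=1$. So these indices are 2 and 1. Thus
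$$L_0=\mathbb L_0+p^{-1}\Sigma e,\qquad L_1=\mathbb L_1+p^{-1}\ell f,$$
for a plane $\Sigma$ and a line $\ell$ in $k^m$. Stability under $F$ and $V$ means $\ell^{(p)}+\ell^{(1/p)}\subset\Sigma$.

If $[x]\in\mathbb P^{m-1}(k)$ is not $\mathbb F_{p^2}$-rational, there is exactly one such lattice with $\ell=\langle x^{(p^2)}\rangle$. It has $\Sigma=\langle x^{(p)},x^{(p^3)}\rangle$, and we denote it by $L(x)$.

**Lemma 4.3.** *There is a closed immersion $\pi:\mathcal Y\to\operatorname{Grass}_2(\mathbb F^m)\times\mathbb P^{m-1}$ given on points by $L\mapsto(\Sigma^{(1/p)},\ell^{(1/p)})$. For $E_0$ as in Lemma 4.1, the map $x\mapsto L(x)$ comes from a closed immersion $\mathbb P(E_0)\to\mathcal Y$.*

*Proof.* Let $i:\mathbb Y^m\to Y$ and $j:Y\to\mathbb Y^m$ be the universal isogenies, with $ji=p$. Let $D=D_0\oplus D_1$ be the value of the Dieudonné crystal of $Y$ on $\mathcal Y$, with Hodge filtration $\mathrm{Fil}_0\oplus\mathrm{Fil}_1$. Let $\mathbb D$ be the analogous module for $\mathbb Y^m$. At a geometric point,
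$$i^{-1}(\mathrm{Fil}_1)=VL_0/p\mathbb L_1=\Sigma^{(1/p)}f,\qquad j(\mathrm{Fil}_0)=pVL_1/p\mathbb L_0=\ell^{(1/p)}e .$$
So the maps $\mathbb D_1\to D_1/\mathrm{Fil}_1$ and $\mathrm{Fil}_0\to\mathbb D_0$ have constant rank. As $\mathcal Y$ is reduced, the kernel of the first and the image of the second are subbundles compatible with base change. They define $\pi$, which is injective on points.

In a deformation over the dual numbers, $D$, $i$ and $j$ are constant, and $\ker j=\operatorname{im}i$. The Hodge filtration of $\mathbb Y^m$ is $\mathbb D_0$. Therefore
$$\mathrm{Fil}_0\supset i(\mathbb D_0)=\ker(j|D_0),\qquad\mathrm{Fil}_1\subset\ker(j|D_1)=i(\mathbb D_1).$$
Hence $j(\mathrm{Fil}_0)$ and $i^{-1}(\mathrm{Fil}_1)$ determine the Hodge filtration. By Grothendieck–Messing theory and rigidity, they determine the deformation. So $\pi$ is injective on tangent spaces. Being proper, it is a closed immersion.

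On $\mathbb P(E_0)$ consider the morphism $x\mapsto(\langle x,x^{(p^2)}\rangle,\langle x^{(p)}\rangle)$. It is a closed immersion, because the projection $E_0\oplus E_0^{(p^2)}\to E_0$ recovers $\langle x\rangle$. It sends $x$ to $\pi(L(x))$. Since its source is reduced, it factors through $\pi(\mathcal Y)$. ∎

**4.4.** Let $r\ge2$ and $s\ge s_0=2m-2$. Choose $\mathbb X'$ of signature $(r-2,s-s_0)$ that is an orthogonal sum of a minimal group and of hyperbolic planes $B\oplus B^\vee$, with $B$ of height 2. Take as framing object
$$\mathbb X=\mathbb Y^m\oplus(\mathbb Y^m)^\vee\oplus\mathbb X' .$$
The assignment $Y\mapsto Y\oplus Y^\vee\oplus\mathbb X'$ is a proper monomorphism $\mathcal Y\to\mathcal N(r,s)$. With Lemmas 4.1 and 4.3 we obtain closed immersions
$$T\subset\mathbb P(E_0)\subset\mathcal Y\subset\mathcal N(r,s)^{red}.$$

Let $U$ and $U'$ be the isocrystals of $\mathbb Y^m$ and its dual. Lift each $A\in\mathcal H$ to a hermitian matrix over $\mathbb Z_{p^2}$. Define a symmetric bilinear form $\beta_A$ on $U$ by making both graded pieces isotropic and putting
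$$\beta_A(ze,yf)=p\cdot{}^tzAy .$$
We have $\beta_A(aw,w')=\beta_A(w,a^*w')$ for $a\in O$. The identity ${}^tA=A^\sigma$ gives $\beta_A(Fw,w')=\beta_A(w,Vw')^\sigma$, where $\sigma$ is the Frobenius of $W(k)$. So $\beta_A$ defines an $O$-linear map of isocrystals $\varphi_A:U\to U'$.

The graph $U_A$ of $\varphi_A$ is isotropic because $\beta_A$ is symmetric. It is dual to $U'$, and
$$\varepsilon_{U_A,U'}=\varepsilon_{U,U'}+\varphi_A ,$$
where $\varphi_A$ is extended by zero.

The map $\varphi_A$ is integral at $L(x)$ if and only if $\beta_A$ is integral on $L(x)$. This means that ${}^tx^{(p)}Ax^{(p^2)}$ and ${}^tx^{(p^3)}Ax^{(p^2)}$ vanish in $k$. These elements are $h_A(x)^p$ and $h_A(x)^{p^2}$. Hence
$$\varphi_A\text{ is integral at }L(x)\iff h_A(x)=0.\tag{4.4.1}$$

*Proof of Theorem 2.* Let $S\subset\mathcal N^{red}$ be the reduced closed subscheme where $v_C\ge v_C(T)$ for every isotropic subspace $C$. Only finitely many irreducible components contain $T$. By Corollary 2.2, their reduced intersection lies between $T$ and $S$. It therefore suffices to show that $T$ equals the connected component $S^\circ$ of $S$ containing it.

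By Lemma 1.7 a), a projector $\varepsilon_{C,C'}$ that is integral on $T$ is integral on $S$, and then $v_C=v_C(T)$ on $S$. Apply this to $(U,U')$, to the pairs $(U_A,U')$ for $A\in\mathcal H$, and to the hyperbolic planes in $\mathbb X'$.

We find that the universal group on $S$ splits along these summands and that all $\varphi_A$ are integral. Signatures are constant on $S^\circ$. By (C) the universal group there is $Y\oplus Y^\vee\oplus\mathbb X'$. Here $Y$ has signature $(1,m-1)$, and its lattice satisfies $[L:\mathbb L]=3$.

Next let $C$ be the isocrystal of one factor of $\mathbb Y^m$. We have $v_C(T)\ge0$. The Dieudonné lattices in $C_k$ form a chain, so $L\cap C_k\supset\mathbb L\cap C_k$ at each point of $S^\circ$. Thus $L\supset\mathbb L$. The same argument for the factors of the dual gives $L^\vee\supset p\mathbb L^\vee$, that is, $L\subset p^{-1}\mathbb L$. Therefore $S^\circ\subset\mathcal Y$.

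Let $\mathcal Y^\circ\supset T$ be the open subset of $\mathcal Y$ where $\ell$ is not $\mathbb F_{p^2}$-rational. By 4.2 and Lemma 4.3, the map $L(x)\mapsto[x]$ is a continuous injection $\mathcal Y^\circ\to\mathbb P^{m-1}$. By (4.4.1) it sends $S^\circ\cap\mathcal Y^\circ$ into the zero locus of the $h_A$. By Lemma 4.1, $T$ is open in that locus. So $T$ is open in $S^\circ$. It is also closed, and hence $T=S^\circ$. ∎

**Remark 4.5.** The scheme $S$ above is a union of the $J$-strata of [CV], which record the relative positions of $M$ to all translates of a reference lattice $M_0$.

To see this, let $C,C'$ be dual, with projector $\varepsilon$. Let $j\in J$ act by $p^{-1}$ on $C$, by $p$ on $C'$, and trivially on their orthogonal complement. Then $p^aj^a$ tends to $\varepsilon$. For $a\gg b\gg0$, the length of $(M+p^{a-b}j^aM_0)/M$ is therefore $[p^{-b}\varepsilon M_0:M\cap C]$. So $v_C$ is constant on $J$-strata.

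The $J$-strata are locally closed, and only finitely many meet $T$ ([CV], [Gö]). Hence every variety over $\mathbb F$ is birational to a connected component of a $J$-stratum of some $\mathcal N(2,s)^{red}$.

## 5. The supersingular locus of $\mathcal M$

**5.1.** *Proof of Theorem 3.* Let $Z\subset\mathcal N^{red}$ be the union of the finitely many components furnished by Theorem 1 or Theorem 2. There is an $a$ such that all Dieudonné lattices on $Z$ lie between $p^a\mathbb M$ and $p^{-a}\mathbb M$. So the similitudes $\gamma$ with $\gamma Z\cap Z\ne\emptyset$ form a relatively compact set.

This set meets the discrete group $\Gamma$ of 1.3 in finitely many elements. For small $C^p$ only the identity remains. Then $\Theta|_Z$ is injective, unramified and proper, hence a closed immersion. In particular it preserves scheme-theoretic intersections. Since $\Theta$ is étale, the images of our components are irreducible components of $\mathcal M^{ss}$. ∎

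**5.2.** *Proof of Corollary 4.* a) By Theorem 1 or Theorem 2, $T$ is a connected component of a reduced intersection of irreducible components. This intersection is a union of strata. As the strata are connected, $T$ is a finite union of strata. The stratum containing its generic point is open and dense in $T$.

b) Realize $R$ as a completed local ring of $T\otimes\mathbb F$, for a projective scheme $T$ over $\mathbb F_{p^2}$, at a point with $z_0\ne0$. By Theorem 1 and Remark 3.6, $\operatorname{Spec}R$ is the intersection of three smooth formal branches of $\mathcal N^{red}$. The étale morphism $\Theta$ identifies the completed local rings of $\mathcal N^{red}$ and $\mathcal M^{ss}$. ∎
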